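# A short proof of local well-posedness for the compressible Navier–Stokes equations with a noise-driven free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Sarto, Hieber and Zöchling proved local strong well-posedness for a compressible viscous fluid whose free boundary is carried by a Stratonovich flow. We give a short proof of their theorem in full generality. A Neumann series shows that the velocity is a causal Lipschitz function of the flow map. The problem then becomes a Volterra equation, which we solve by one contraction on a fixed time interval. The nonlinear argument needs no $H^\infty$-calculus, stochastic maximal regularity, paraproduct estimates or patching of localized solutions.

## 1. The theorem

Let $D=\Omega_0\subset\mathbb R^3$ be a bounded $C^2$ domain with boundary $\Gamma$ and outer normal $N$. On a complete filtered probability space, let $W^1,\dots,W^K$ be independent Brownian motions. Let $B$ be an independent cylindrical Wiener process on a separable Hilbert space $\mathcal U$. Put
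$$\mathbb S(H)=\mu(H+H^\top)+\lambda(\operatorname{tr}H)I,\qquad \mathbb T=\mathbb S(\nabla u)+(p_{\rm ext}-a\varrho^\gamma)I,$$
where $\mu>0$, $2\mu+3\lambda>0$, $a>0$, $\gamma>1$ and $p_{\rm ext}\ge0$. The problem is
$$
\begin{aligned}
d\varrho+\operatorname{div}(\varrho u)\,dt+\textstyle\sum_k\operatorname{div}(\varrho Q_k)\circ dW^k&=0&&\text{in }\Omega_t,\\
d(\varrho u)+\operatorname{div}(\varrho u\otimes u-\mathbb T)\,dt+\textstyle\sum_k\operatorname{div}(\varrho u\otimes Q_k)\circ dW^k&=\varrho\, f_t(X_t^{-1})\,dB&&\text{in }\Omega_t,\\
\mathbb Tn&=0&&\text{on }\partial\Omega_t,
\end{aligned}\tag{1}
$$
with initial data $(\varrho_0,u_0)$, where $n$ is the outer normal of $\Omega_t$. Write $\bar\varrho=\varrho(t,X_t)$ and $\bar u=u(t,X_t)$. The domain $\Omega_t=X_t(D)$ moves with the material flow
$$dX_t(y)=\bar u(t,y)\,dt+\textstyle\sum_kQ_k(X_t(y))\circ dW^k,\qquad X_0=\mathrm{id}.\tag{2}$$

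Following [1, Definition 2.2], a *local strong solution* up to an a.s. positive stopping time $\tau$ has the following properties.

(i) $X$ is progressively measurable and satisfies (2). Each $X_t$ is a $C^1$-diffeomorphism of $D$ onto the bounded domain $\Omega_t$, and $X_t(\Gamma)=\partial\Omega_t$.

(ii) $\bar\varrho$ and $\bar u$ are progressively measurable, and almost surely
$$\bar\varrho\in W^{1,p}(0,\tau;W^{1,q}),\qquad \bar u\in\bigcap_{0\le\theta<1/2}H^{\theta,p}(0,\tau;H^{2-2\theta,q})\cap C([0,\tau];B^{2-2/p}_{qp}).$$

(iii) System (1) holds in the strong sense.

Function spaces are over $D$ unless stated otherwise. As in [1, §§4 and 7], the differentials in (iii) are taken along particle paths. The first two equations of (1) then read
$$\partial_t\bar\varrho=-\bar\varrho\,(\operatorname{div}u)(X),\qquad \bar\varrho\,d\bar u=(\operatorname{div}\mathbb T)(X)\,dt+\bar\varrho f\,dB.\tag{3}$$
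The appendix shows that integrating (1) against test functions gives the same notion of solution.

**Theorem** ([1, Theorem 3.1]). *Let $2<p<\infty$, $3<q<\infty$, $2/p+3/q<1$ and $0<\varepsilon<1/(2q)$. Assume that:*

- *the fields $Q_k\in C_b^\infty(\mathbb R^3;\mathbb R^3)$ are divergence free;*
- *$\varrho_0\in W^{1,q}$ and $u_0\in B^{2-2/p}_{qp}$ are $\mathcal F_0$-measurable, and $0<\varrho_*\le\varrho_0\le\varrho^*$ for constants $\varrho_*,\varrho^*$;*
- *$\mathbb S(\nabla u_0)N=(a\varrho_0^\gamma-p_{\rm ext})N$ on $\Gamma$;*
- *$f$ is progressively measurable, with paths in $L^p(0,T;\gamma_{\rm rad}(\mathcal U,H^{1+2\varepsilon,q}))$.*

*Then there is a local strong solution up to an a.s. positive stopping time $\tau$. It satisfies $\varrho\ge\varrho_*/2$, and the kinematic condition (2) holds also for $y\in\Gamma$. Any two local strong solutions with the same data and noises agree almost surely on their common interval of existence.*

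### Previous work and what is new

For the deterministic $L^p$–$L^q$ theory, see Enomoto, von Below and Shibata [6]. The stochastic theorem is due to Del Sarto, Hieber and Zöchling [1], and theirs is the only proof I know. The later work of Chen and Gao [2] uses stochastic flows for a different question, the existence of martingale solutions in fluid–structure interaction.

The contribution here is the proof. The geometry is Hölder continuous in time of every order below $1/2$. The boundary stresses in the linear theory have time regularity only $1/2-1/(2q)$. The geometry therefore acts on them as a plain multiplier. We also truncate the geometry instead of shortening the time interval, so no constant has to be tracked as $T\to0$.

| Step | In [1] | Here |
|---|---|---|
| Itô force | $H^\infty$-calculus for the Lamé operator, its fractional domain scale, stochastic maximal regularity | The heat semigroup on $\mathbb R^3$, with Burkholder's and Young's inequalities (Lemma 2) |
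| Nonlinear terms | Small-time fractional Sobolev bounds for the flow, then termwise paraproduct estimates | Hölder multipliers and a Neumann series (Lemma 1, Proposition 3) |
| Fixed point | A ball on a short random interval, then localization and patching | One contraction on a whole Banach space, with $\tau$ read off afterwards |

From [1] we keep the factorization $X=\psi(Y)$, the formula $\bar\varrho=\varrho_0/J$, and the energy check of the Lopatinskii–Shapiro condition. All three are derived below, and no result of [1] is assumed. Like [1], we quote linear autonomous parabolic theory and Kunita's flow theorem.

Several other devices are known from elsewhere. The Lagrangian divergence form is used by Danchin [3]. Subtracting a stochastic heat equation appears in [8, 12]. The cut-off by a running norm is that of de Bouard and Debussche [4], and the exponential weight is Bielecki's. Uniqueness by a Lagrangian energy estimate is in the spirit of Hoff [7].

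## 2. Notation and quoted facts

We may assume $T\le1$. Put $s=\frac12-\frac1{2q}$, so that $s>1/p$, and fix $\alpha\in(s,\frac12)$. Define, with their natural norms,
$$
\begin{gathered}
\mathbb V=W^{1,p}(0,T;L^q)\cap L^p(0,T;W^{2,q}),\qquad \mathcal H_k=C^\alpha([0,T];W^{k,q})\quad(k=1,2),\\
\mathbb F=F^s_{pq}(0,T;L^q(\Gamma)),\qquad \mathbb Y=\{G\in L^p(0,T;W^{1,q}):G|_\Gamma\in\mathbb F\}.
\end{gathered}
$$
A map is *causal* if, for every $t$, its output on $[0,t]$ depends only on its input on $[0,t]$. A random element of $L^2(0,T;E)$ is *adapted* if its restriction to each $(0,t)$ is $\mathcal F_t$-measurable. The assumptions on $\mu$ and $\lambda$ give $c>0$ with
$$\mathbb S(H):\overline H\ge c\,|H+H^\top|^2\qquad(H\in\mathbb C^{3\times3}).\tag{4}$$

**(A) Function spaces** [10, 13]. Since $q>3$, the spaces $W^{k,q}$ and $\mathcal H_k$ are Banach algebras. We have $B^{2-2/p}_{qp}\hookrightarrow C^1(\overline D)$ and
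$$\mathbb V\hookrightarrow H^{\theta,p}(0,T;H^{2-2\theta,q})\cap C([0,T];B^{2-2/p}_{qp})\qquad(0\le\theta\le1).$$
For functions of time with values in a Banach space $E$, the space $W^{\eta,p}$ embeds into $H^{\theta,p}$ and $F^\theta_{pq}$ if $\eta>\theta$. Both $W^{\eta,p}$ and $F^\eta_{pq}$ embed into $C$ if $\eta>1/p$. By [10, Proposition 2.3], an equivalent norm on $F^s_{pq}(\mathbb R;E)$ is
$$\|g\|_{L^p}+\Big\|\Big(\int_0^\infty\Big[r^{-s-1}\int_{|h|<r}\|g(\cdot+h)-g\|_E\,dh\Big]^q\frac{dr}r\Big)^{1/q}\Big\|_{L^p}.\tag{5}$$
The space on $(0,T)$ is defined by restriction.

**(B) Linear parabolic systems** (Denk, Hieber and Prüss [5, Theorem 2.3]). Let $\mathcal A=-\sum a_{jk}(y)\partial_j\partial_k$ and $\mathcal B=\sum b_j(y)\partial_j$ have square matrix coefficients $a_{jk}\in C(\overline D)$ and $b_j\in C^1(\Gamma)$. Assume two conditions.

- *Normal ellipticity.* The eigenvalues of $\sum a_{jk}\xi_j\xi_k$ have positive real part for real $\xi\ne0$.
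- *Lopatinskii–Shapiro.* Freeze the coefficients at any boundary point and rotate the inner normal to $e_3$. Let $\operatorname{Re}\zeta\ge0$, $\xi\in\mathbb R^2$ and $(\zeta,\xi)\ne0$. If $v=e^{i\xi\cdot(y_1,y_2)}z(y_3)$ decays as $y_3\to\infty$ and solves $\zeta v+\mathcal Av=0$, $\mathcal Bv|_{y_3=0}=0$, then $v=0$.

Then, for every finite $T$, the map $v\mapsto(\partial_tv+\mathcal Av,\mathcal Bv,v(0))$ is an isomorphism from $\mathbb V$ onto the space of triples $(h,g,v_0)$ with
$$h\in L^p(0,T;L^q),\quad g\in\mathbb F\cap L^p(0,T;W^{1-1/q,q}(\Gamma)),\quad v_0\in B^{2-2/p}_{qp},\quad g(0)=\mathcal Bv_0.\tag{6}$$

This includes the trace theorem that $\nabla:\mathbb V\to\mathbb Y$ is bounded. To see this, take $\mathcal A=-\Delta$ with $\mathcal B=(N+\frac12e_j)\cdot\nabla$ and with $\mathcal B=N\cdot\nabla$, and subtract.

**(C) Stochastic flows** (Kunita [9, §§3.3, 4.3, 4.6]). The equation $d\psi_t=\sum_kQ_k(\psi_t)\circ dW^k$, $\psi_0=\mathrm{id}$, defines a flow of smooth volume-preserving diffeomorphisms of $\mathbb R^3$. Every spatial derivative of positive order has all moments bounded uniformly in $(t,x)$. For an adapted absolutely continuous path $Y$, the Itô–Wentzell formula reads
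$$d[\psi_t(Y_t)]=\nabla\psi_t(Y_t)\,\partial_tY_t\,dt+\textstyle\sum_kQ_k(\psi_t(Y_t))\circ dW^k.\tag{7}$$

We record two consequences. Burkholder's inequality gives $\mathbb E|\nabla^j(\psi_t-\psi_r)(x)|^m\le C_{j,m}|t-r|^{m/2}$. Hence, by Sobolev embedding and Kolmogorov's criterion,
$$\sup_{\mathcal K}\mathbb E\|\psi-\mathrm{id}\|^m_{C^\beta([0,T];C^j(\mathcal K))}<\infty\qquad(\beta<\tfrac12,\ \ j,m\in\mathbb N),\tag{8}$$
where $\mathcal K$ runs over the closed balls of any fixed radius.

Now take $m=8$ and sum over the unit balls centred at $\ell\in\mathbb Z^3$ with weights $(1+|\ell|)^{-4}$. This gives $|\nabla\psi_t(x)|\le C(\omega)(1+|x|)^{1/2}$ almost surely. Therefore
$$\Theta_t:=(\nabla\psi_t)^{-1}=(\operatorname{cof}\nabla\psi_t)^\top\quad\text{satisfies}\quad|\Theta_t(x)|\le C(\omega)(1+|x|).\tag{9}$$
Being a polynomial in $\nabla\psi$, the field $\Theta$ also has the local regularity in (8).

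**(D) Two inequalities.** For $E=H^{r,q}(\mathbb R^3)$ and progressively measurable $G$, Burkholder's inequality [11] states
$$\mathbb E\Big\|\int G\,dB\Big\|_E^p\le C\,\mathbb E\Big(\int\|G\|^2_{\gamma_{\rm rad}(\mathcal U,E)}\,dt\Big)^{p/2}.$$
On a bounded Lipschitz domain, Korn's inequality states $\|\nabla z\|_2\le C(\|\nabla z+\nabla z^\top\|_2+\|z\|_2)$.

## 3. Two lemmas

**Lemma 1** (Hölder coefficients).

(a) *$\|mG\|_{\mathbb Y}\le C\|m\|_{\mathcal H_1}\|G\|_{\mathbb Y}$. In particular $\mathcal H_1\hookrightarrow\mathbb Y$.*

(b) *Let $\mathcal K$ be a closed ball in a Euclidean space, and let $g\in C^\alpha([0,T];C^4(\mathcal K))$ have norm $\|g\|$. If $z,\tilde z\in\mathcal H_k$ take values in $\mathcal K$ and have norm at most $R$, then*
$$\|g(z)\|_{\mathcal H_k}\le C_R\|g\|,\qquad\|g(z)-g(\tilde z)\|_{\mathcal H_k}\le C_R\|g\|\,\|z-\tilde z\|_{\mathcal H_k}.$$

*Proof.* (a) The bound in $L^p(0,T;W^{1,q})$ is the algebra property. Extend $m$ constantly in time outside $[0,T]$, and let $g$ be any extension of $G|_\Gamma$ to $\mathbb R$. In the norm of $L^q(\Gamma)$,
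$$\|(mg)(t+h)-(mg)(t)\|\le C\|m\|_{\mathcal H_1}\big(\|g(t+h)-g(t)\|+\min(1,|h|^\alpha)\|g(t)\|\big).$$
Insert this in (5). The second term contributes at most $C\|m\|_{\mathcal H_1}\|g\|_{L^p}$, because $0<s<\alpha$.

(b) At a fixed time, the chain rule and $W^{1,q}\hookrightarrow L^\infty$ give $\|g(z)\|_{W^{k,q}}\le C_R\|g\|_{C^2}$. The identity
$$g(z)-g(\tilde z)=\int_0^1\nabla g(\tilde z+\theta(z-\tilde z))\,d\theta\;(z-\tilde z)\tag{10}$$
then gives the Lipschitz constant $C_R\|g\|_{C^3}$ in $W^{k,q}$. Apply these two bounds to
$$g_t(z_t)-g_r(z_r)=(g_t-g_r)(z_t)+\big(g_r(z_t)-g_r(z_r)\big).$$
This proves the first estimate using only three derivatives of $g$. That estimate therefore applies to $\nabla g$, and (10) gives the second. ∎

Put $M_t=\int_0^tf\,dB$. The next lemma replaces $M$ by a process with two space derivatives. No boundary condition is imposed on this process.

**Lemma 2** (Lifting the force). *There is an adapted process $U$ with $U_0=0$ which almost surely has the regularity required of $\bar u$ in (ii) on $[0,T]$, and satisfies*
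$$U-M\in W^{1,p}(0,T;L^q),\qquad\nabla U\in\mathbb Y.$$

*Proof.* Extend $f$ to $\mathbb R^3$ by a bounded extension operator, and by zero outside $(0,T)$. Let $S(t)=e^{t(\Delta-1)}$ on $\mathbb R^3$ for $t>0$, and $S(t)=0$ otherwise. Define
$$U_t=\int_0^TS(t-t')f_{t'}\,dB_{t'}.$$
By stopping $f$, we may assume $\mathbb E\int\|f\|^p\,dt<\infty$. We claim that almost surely
$$U\in W^{\eta,p}(0,T;H^{r,q})\quad\text{whenever }0<\eta<\tfrac12\text{ and }r+2\eta<2+2\varepsilon.\tag{11}$$
It suffices to treat rational pairs $(\eta,r)$, one at a time.

Put $\kappa=(r-1-2\varepsilon)_+$, so that $\kappa<1-2\eta$. As operators from $H^{1+2\varepsilon,q}(\mathbb R^3)$ to $H^{r,q}(\mathbb R^3)$, we have $\|S(t)\|+t\|S'(t)\|\le Ct^{-\kappa/2}e^{-t/2}$. Thus $\|S\|\in L^2(\mathbb R)$, and for $h>0$,
$$\int_{\mathbb R}\|S(t+h)-S(t)\|^2dt\le C\int_0^{2h}t^{-\kappa}dt+Ch^2\int_h^\infty t^{-2-\kappa}dt\le Ch^{1-\kappa}.$$
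Burkholder's inequality and Young's inequality $L^1*L^{p/2}\subset L^{p/2}$ now give
$$\mathbb E\int_{\mathbb R}\|U_t\|^p_{H^{r,q}}dt<\infty,\qquad\mathbb E\int_{\mathbb R}\|U_{t+h}-U_t\|^p_{H^{r,q}}dt\le Ch^{p(1-\kappa)/2}.$$
Integrating against $h^{-1-\eta p}\,dh$ over $(0,1)$ proves (11).

Now use (A), choosing both entries of $(\eta,r)$ slightly larger than those of the following pairs.

- The pair $(\theta,2-2\theta)$ gives $U\in H^{\theta,p}(0,T;H^{2-2\theta,q})$.
- The pair $(1/p,2-2/p)$ gives $U\in C([0,T];B^{2-2/p}_{qp})$.
- The pair $(s,1+1/q)$ gives $\nabla U|_\Gamma\in W^{\eta,p}(0,T;L^q(\Gamma))\subset\mathbb F$.

Finally, the stochastic Fubini theorem gives $U_t-M_t=\int_0^t(\Delta-1)U\,dt'$. ∎

## 4. The equations in divergence form

Suppose that (i) and (ii) hold. Consider the ordinary differential equation in $W^{2,q}$
$$\partial_tY=\Theta_t(Y)\,\bar u,\qquad Y_0=\mathrm{id}.\tag{12}$$
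By Lemma 1(b), its right side is locally Lipschitz in $Y$, with a constant integrable in time. Gronwall's lemma and (9) bound $\|Y\|_\infty$. Gronwall's lemma then bounds $\|\nabla Y\|_\infty$ and $\|\nabla^2Y\|_q$ in turn, because each differentiated equation is affine in the highest derivative of $Y$. So (12) has an adapted solution $Y\in W^{1,p}(0,\tau;W^{2,q})$.

By (7), $\psi(Y)$ solves (2) with the same $\bar u$. Uniqueness for SDEs with Lipschitz coefficients, and continuity in $y$, give $X=\psi(Y)$.

Put $F=\nabla X$ and $J=\det F=\det\nabla Y$. The columns of $\Theta$ are divergence free by Piola's identity. Liouville's formula applied to (12) therefore gives
$$\partial_tJ=J\operatorname{tr}(\nabla\bar u\,F^{-1})=J\,(\operatorname{div}u)(X).$$
Hence the first equation of (3) is equivalent to $\bar\varrho=\varrho_0/J$. When it holds, $J$ has a positive lower bound, since $\bar\varrho$ is bounded.

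The Piola stress $P=\mathbb T(X)\operatorname{cof}F$ satisfies $\operatorname{div}P=J(\operatorname{div}\mathbb T)(X)$. Also $(\operatorname{cof}F)N$ is a positive multiple of $n(X)$. The remaining equations are thus equivalent to
$$\varrho_0\,\partial_t(\bar u-M)=\operatorname{div}P\ \text{ in }D,\qquad PN=0\ \text{ on }\Gamma,\qquad\bar u(0)=u_0,\tag{13}$$
where $P=A(F)\nabla\bar u+\Pi(F)$ and
$$A(F)H=\mathbb S(HF^{-1})\operatorname{cof}F,\qquad\Pi(F)=\big(p_{\rm ext}-a\varrho_0^\gamma(\det F)^{-\gamma}\big)\operatorname{cof}F.$$
For a prescribed $X$, problem (13) is linear in $\bar u$.

## 5. The velocity in a prescribed geometry

Fix a bounded extension operator $\mathcal E:W^{2,q}\to W^{2,q}(\mathbb R^3)\subset C^1_b(\mathbb R^3)$. Choose $\delta_0>0$ so that $\|X-\mathrm{id}\|_{W^{2,q}}\le\delta_0$ implies $|\nabla\mathcal E(X-\mathrm{id})|\le\frac14$. Such an $X$ extends to a $C^1$-diffeomorphism of $\mathbb R^3$, and
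$$|F-I|\le\tfrac14,\qquad(\tfrac34)^3\le J\le(\tfrac54)^3<2.\tag{14}$$

**Proposition 3.** *There is an $\mathcal F_0$-measurable $\delta_1\in(0,\delta_0]$ such that the following holds almost surely. For every $X$ in*
$$\mathcal X=\{X\in\mathcal H_2:X_0=\mathrm{id},\ \|X-\mathrm{id}\|_{\mathcal H_2}\le\delta_1\},$$
*problem (13) has a unique solution $\bar u[X]\in U+\mathbb V$ on $[0,T]$. The map $X\mapsto\bar u[X]$ is bounded and Lipschitz from $\mathcal X$ to $L^p(0,T;W^{2,q})$. It is causal and preserves adaptedness.*

*Proof.* Let $\mathbb D$ be the data space (6) for $\mathcal Bv=\mathbb S(\nabla v)N$. Put $G_X=A(F)\nabla U+\Pi(F)$. For $v=\bar u-U$, problem (13) reads $L_Xv=d_X$, where
$$
\begin{aligned}
L_Xv&=\big(\varrho_0\partial_tv-\operatorname{div}(A(F)\nabla v),\ (A(F)\nabla v)N,\ v(0)\big),\\
d_X&=\big(\operatorname{div}G_X-\varrho_0\partial_t(U-M),\ -G_XN,\ u_0\big).
\end{aligned}
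$$

*Dependence on $X$.* By (14) and Lemma 1(b), the coefficients $A(F),\Pi(F)\in\mathcal H_1$ are bounded Lipschitz functions of $X$. Here we use $\varrho_0^\gamma\in W^{1,q}$. By Lemma 1(a), Lemma 2 and (B), the same is true of $G_X\in\mathbb Y$ and of the operator $A(F)\nabla:\mathbb V\to\mathbb Y$.

The map $G\mapsto(\operatorname{div}G,GN)$ is bounded from $\mathbb Y$ to the first two spaces in (6). The compatibility condition in (6) holds for $L_Xv$ because $F(0)=I$ and $A(I)=\mathbb S$. It holds for $d_X$ because
$$-G_X(0)N=(a\varrho_0^\gamma-p_{\rm ext})N=\mathbb S(\nabla u_0)N.$$
So $X\mapsto d_X\in\mathbb D$ is bounded and Lipschitz, and there is a deterministic $C_1$ with
$$\|L_X-L_{\tilde X}\|_{\mathbb V\to\mathbb D}\le C_1\|X-\tilde X\|_{\mathcal H_2}.$$

*The operator $L_{\rm id}$ is invertible.* We apply (B) to $\mathcal Av=-\varrho_0^{-1}\operatorname{div}\mathbb S(\nabla v)$. Its symbol has the positive eigenvalues $\mu|\xi|^2/\varrho_0$ and $(2\mu+\lambda)|\xi|^2/\varrho_0$. For $v$ as in the Lopatinskii–Shapiro condition, integration by parts gives
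$$\zeta\varrho_0\int_0^\infty|v|^2dy_3+\int_0^\infty\mathbb S(\nabla v):\overline{\nabla v}\,dy_3=0.$$
Taking real parts and using (4), we get $\nabla v+\nabla v^\top=0$. Thus $z_3'=0$ and $z_j'=-i\xi_jz_3$ for $j=1,2$. Decay forces $z=0$.

*Neumann series.* The operator $L_{\rm id}$ depends continuously on $\varrho_0\in C(\overline D)$, and hence so does its inverse. Therefore
$$\delta_1=\min\{\delta_0,(2C_1\|L_{\rm id}^{-1}\|)^{-1}\}$$
is $\mathcal F_0$-measurable. For $X\in\mathcal X$ the operator $L_X$ is invertible, $\|L_X^{-1}\|\le2\|L_{\rm id}^{-1}\|$, and
$$\bar u[X]=U+\sum_{j\ge0}\big(L_{\rm id}^{-1}(L_{\rm id}-L_X)\big)^jL_{\rm id}^{-1}d_X.\tag{15}$$
The Lipschitz bound follows from $L_X^{-1}-L_{\tilde X}^{-1}=L_X^{-1}(L_{\tilde X}-L_X)L_{\tilde X}^{-1}$.

*Causality.* Since (B) holds on every interval $(0,t)$, the inverse $L_{\rm id}^{-1}$ commutes with restriction to $(0,t)$. On that interval, each term of (15) is therefore a measurable function of $\varrho_0$, $u_0$ and the restrictions of $X,U,M$ to $[0,t]$. This proves causality and adaptedness. ∎

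## 6. Existence

The unknown is $w=\partial_tY\in L^2(0,T;W^{2,q})$. Write $\|w\|_t=\|w\|_{L^2(0,t;W^{2,q})}$. Put $\delta=c\,\delta_1$, where $c>0$ is a small deterministic constant chosen below.

**Step 1: truncate the geometry.** Let $\chi(r)=\min\{1,(2-r/\delta)_+\}$ and $w^\flat(t)=\chi(\|w\|_t)\,w(t)$. Then
$$\|w^\flat\|_T\le2\delta,\qquad\|w^\flat-\tilde w^\flat\|_T\le3\|w-\tilde w\|_T.\tag{16}$$
The first bound is clear. For the second, let $t_0$ and $\tilde t_0$ be the first times at which $\|w\|_t$ and $\|\tilde w\|_t$ reach $2\delta$, or $T$ if they never do. By symmetry assume $t_0\le\tilde t_0$. After $\tilde t_0$ both truncations vanish. Before it, use
$$w^\flat-\tilde w^\flat=\chi(\|w\|_t)(w-\tilde w)+\big(\chi(\|w\|_t)-\chi(\|\tilde w\|_t)\big)\tilde w,$$
together with $\operatorname{Lip}\chi=1/\delta$ and $\|\tilde w\|_{\tilde t_0}\le2\delta$.

Fix a closed ball $\mathcal K$ containing the $1$-neighbourhood of $D$, and set
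$$\sigma=T\wedge\inf\{t:\|\psi-\mathrm{id}\|_{C^\alpha([0,t];C^4(\mathcal K))}\ge\delta\}.$$
This running norm is adapted. It is continuous and starts at $0$, by (8) with $\beta>\alpha$. So $\sigma$ is an a.s. positive stopping time. Define
$$Y[w]_t=\mathrm{id}+\int_0^tw^\flat\,dt',\qquad X[w]_t=\psi_{t\wedge\sigma}(Y[w]_t).$$
Since $\alpha<\frac12$, Cauchy–Schwarz and (16) show that $w\mapsto Y[w]\in\mathcal H_2$ is Lipschitz, with $\|Y[w]-\mathrm{id}\|_{\mathcal H_2}\le4\delta$. For small $c$, the map $Y[w]$ takes values in $\mathcal K$. Now apply Lemma 1(b) to
$$X[w]-\mathrm{id}=(\psi_{\cdot\wedge\sigma}-\mathrm{id})(Y[w])+(Y[w]-\mathrm{id}).$$
It shows that $w\mapsto X[w]\in\mathcal H_2$ is Lipschitz, and that $\|X[w]-\mathrm{id}\|_{\mathcal H_2}\le C\delta$ with $C$ deterministic. We choose $c$ so that $X[w]\in\mathcal X$ for every $w$.

**Step 2: solve the Volterra equation.** Define
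$$\Phi(w)=\Theta(Y[w])\;\bar u\big[X[w]\big].$$
By Lemma 1(b) and Proposition 3, both factors are bounded Lipschitz functions of $w$, with values in $\mathcal H_2$ and $L^p(0,T;W^{2,q})$ respectively. Both are causal. Applying the Lipschitz bound to $w1_{(0,t)}$ and $\tilde w1_{(0,t)}$, we obtain $L=L(\omega)<\infty$ with
$$\|\Phi(w)-\Phi(\tilde w)\|_{L^p(0,t;W^{2,q})}\le L\|w-\tilde w\|_t\qquad(t\le T).$$
For $h>0$, split $(0,t)$ at $(t-h)_+$ and use Hölder's inequality on each part:
$$\|\Phi(w)-\Phi(\tilde w)\|_t\le L\|w-\tilde w\|_{(t-h)_+}+Lh^{1/2-1/p}\|w-\tilde w\|_t.$$
In the equivalent norm $\sup_te^{-bt}\|w\|_t$, the Lipschitz constant of $\Phi$ is therefore at most $L(e^{-bh}+h^{1/2-1/p})$. This is less than $1$ if we take $h$ small and then $b$ large.

Hence the iterates $\Phi^j(0)$ converge almost surely in $L^2(0,T;W^{2,q})$ to a fixed point $w$. The iterates are adapted, so $w$ is adapted. The random numbers $L,h,b$ need not be adapted, because the iterates do not depend on them.

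**Step 3: remove the truncation.** Set
$$\tau=\sigma\wedge\inf\{t:\|w\|_t\ge\delta\}.$$
This is an a.s. positive stopping time. Put $Y=Y[w]$, $X=X[w]$, $\bar u=\bar u[X]$ and $\bar\varrho=\varrho_0/J$. These processes are adapted and continuous, hence progressively measurable.

On $[0,\tau]$ we have $w^\flat=w$ and $X=\psi(Y)$. So $w=\Phi(w)$ is exactly (12), and (7) gives (2) for every $y\in\overline D$. Each $X_t$ extends to a $C^1$-diffeomorphism of $\mathbb R^3$. This proves (i) and the kinematic condition, with $\Omega_t=X_t(D)$.

The velocity $\bar u\in U+\mathbb V$ has the regularity in (ii), by Lemma 2 and (A). Since $J=\det\nabla Y$ and $Y\in W^{1,p}(0,\tau;W^{2,q})$, the bounds (14) give $\bar\varrho\in W^{1,p}(0,\tau;W^{1,q})$ and $\bar\varrho\ge\varrho_*/2$.

Finally, (13) holds. By Section 4, the fields $\varrho=\bar\varrho(t,X_t^{-1})$ and $u=\bar u(t,X_t^{-1})$ satisfy (iii). This proves existence.

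## 7. Uniqueness

Take two solutions, let $\tau=\tau_1\wedge\tau_2$, and fix $\omega$ outside a null set. Constants may depend on both solutions.

By Section 4, $X_i=\psi(Y_i)$, and (12) and (13) hold for $i=1,2$. The functions $Y_i$ and $\bar u_i$ lie in $C([0,\tau];C^1(\overline D))$, and $J_i$ has a positive lower bound. So the $F_i$ are continuous and take values in a compact set of matrices with positive determinant. On that set $A$ and $\Pi$ are Lipschitz.

Uniformly in $t\le\tau$, we have
$$\int_DA(F_1)\nabla z:\nabla z\ge c\|\nabla z\|_2^2-C\|z\|_2^2\qquad(z\in H^1).\tag{17}$$
Indeed, $A(F)H:H=(\det F)\,\mathbb S(HF^{-1}):HF^{-1}$. For a constant matrix $F$, (17) therefore follows from (4) and Korn's inequality on the linear image $F(D)$. For the continuous field $F_1$, it follows by freezing coefficients with a partition of unity.

Put $z=\bar u_1-\bar u_2$ and $Z=Y_1-Y_2$. The term $M$ cancels in the difference of the equations (13). Testing that difference with $z$ produces no boundary term and gives
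$$\frac12\frac d{dt}\int_D\varrho_0|z|^2+\int_DA(F_1)\nabla z:\nabla z\le C\|F_1-F_2\|_2\|\nabla z\|_2.$$
From $F_i=\nabla\psi(Y_i)\nabla Y_i$, equation (12) and the $C^1$ bounds,
$$\|F_1-F_2\|_2\le C\|Z\|_{H^1},\qquad\|\partial_tZ\|_{H^1}\le C(\|Z\|_{H^1}+\|z\|_{H^1}).$$
By (17) and Young's inequality, $e=\int_D\varrho_0|z|^2+\|Z\|_{H^1}^2$ satisfies $e'\le Ce$. Since $e(0)=0$, we get $e=0$ on $[0,\tau]$. The velocities and flows agree, and so do the domains and the densities $\varrho_0/J_i$. This completes the proof of the theorem. ∎

## Appendix. The Eulerian reading of (1)

This appendix is not used above. Assume (i) and (ii), and write $\langle g,\phi\rangle=\int_{\Omega_t}g\phi\,dx$ and $\mathcal L_k=Q_k\cdot\nabla$. Tested with $\phi\in C_c^\infty(\mathbb R^3)$, the first two equations of (1) have the Itô form
$$d\langle g,\phi\rangle=\big\langle g,\,u\cdot\nabla\phi+\tfrac12\textstyle\sum_k\mathcal L_k^2\phi\big\rangle dt+\sum_k\langle g,\mathcal L_k\phi\rangle\,dW^k+\text{source}.\tag{18}$$
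For $g=\varrho$ the source is zero. For $g=\varrho u$ it is $\langle\operatorname{div}\mathbb T,\phi\rangle dt+\langle\varrho f(X^{-1}),\phi\rangle dB$. We show that (18) is equivalent to (3), treating the density first.

Put $m=Jg(X)$, so that $\langle g,\phi\rangle=\int_Dm\,\phi(X)$. By Section 4, the equations (3) say that $m=m^*$, where respectively
$$m^*=\varrho_0,\qquad m^*=\varrho_0(u_0+M)+\int_0^t\operatorname{div}P\,dt'.$$
Itô's product rule for $m^*\phi(X)$, with (2) and the independence of $B$ and $W$, gives (18) with $m^*$ in place of $m$. So (3) implies (18).

Conversely, assume (18). The measures $\nu_t(\phi)=\int_D(m-m^*)\phi(X)$ then solve (18) with no source and with $\nu_0=0$. They form an Itô process in $H^{-4}(\mathbb R^3)$. For $\eta\in C_c^\infty(\mathbb R^3)$, the $H^4(\mathbb R^3)$-valued process $\phi_t=\eta(\psi_t^{-1})$ satisfies [9, §4.4]
$$d\phi=\tfrac12\textstyle\sum_k\mathcal L_k^2\phi\,dt-\sum_k\mathcal L_k\phi\,dW^k.$$
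In Itô's product rule for $\nu_t(\phi_t)$, all terms containing $\mathcal L_k$ cancel. By (12), what remains is
$$\int_D(m-m^*)_t\,\eta(Y_t)\,dy=\int_0^t\!\int_D(m-m^*)_r\,\partial_r[\eta(Y_r)]\,dy\,dr.$$
By density, this holds on a single event of full probability for all $\eta$. It then extends pathwise to time-dependent $\eta\in C_c^1([0,\tau]\times\mathbb R^3)$.

Take $\eta_r=\varphi(Y_r^{-1})$, extended by zero, with $\varphi\in C_c^1(D)$. This is admissible because $Y$ is $C^1$ in $(r,y)$ and each $Y_r$ is a diffeomorphism. The right side vanishes, so $m=m^*$. ∎
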